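\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HG}[3]{{}_{2}F_{1}\biggl(\genfrac{}{}{0pt}{}{#1}{#2}\biggm|#3\biggr)}

\begin{document}

\title{A Fourier series diagonalization of the Hankel matrices related to
the Stieltjes-Carlitz polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of \v{S}tampach and
\v{S}\v{t}ov\'\i\v{c}ek which diagonalizes four Hankel matrices in terms of
the Stieltjes-Carlitz polynomials. Each matrix is a multiple of $A^{*}A$ for
an operator $A$ such that, by the addition theorem for $\cn$ or $\dn$, the
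product $AA^{*}$ is a convolution. Eigenvalues, eigenvectors and their norms
are then obtained from a Fourier series. No commuting operator is needed, and
nothing is assumed about the polynomials beyond their defining recurrence.
\end{abstract}
\vskip\baselineskip\noindent\emph{Keywords}: Hankel matrix, Jacobian elliptic
functions, addition theorem, the Stieltjes-Carlitz polynomials

\section{Introduction}

Few Hankel matrices on $\ell^{2}(\mathbb{N}_{0})$ have a spectral problem that
can be solved in closed form. The classical example is the generalized Hilbert
matrix, with entries $1/(m+n+\theta)$, which was treated by
Rosenblum~\cite{Rosenblum}. The usual tool in the subject is the commutator
method, in which the eigenvectors are borrowed from a commuting operator whose
spectrum is simple and already known, see \cite{KS,Yafaev}.

With this method \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek \cite{SS}
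diagonalized four further Hankel matrices $H^{(p)}$, $H^{(q)}$, $H^{(r)}$,
$H^{(s)}$, which depend on an elliptic modulus $k\in(0,1)$. Their proof, the
only one we know of, has three parts. Commutation with a Jacobi matrix is
established by solving a difference equation in hypergeometric functions. The
Jacobi matrix is diagonalized by quoting the orthogonality measures of the
Stieltjes-Carlitz polynomials \cite{Carlitz} and the determinacy of their
moment problems. Lastly, the eigenvalues are summed from Carlitz's generating
functions, and the methods of Darboux and Laplace supply the asymptotics that
justify the summation.

Here we prove the same theorem without any of these ingredients. The idea is
best seen on the first matrix, whose entries can be written as
\[
H_{m,n}^{(p)}=\frac{4}{\sqrt{\pi}}\int_{0}^{K}f_{m}(u)f_{n}(u)\dd u,
\qquad f_{n}=k^{n}\sn^{2n}\cn.
\]
Up to the constant this is $A^{*}A$, where $A$ sends the $n$th basis vector to
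$f_{n}$. The kernel of $AA^{*}$ is a geometric series, and its sum appears in
the addition theorem:
\[
\sum_{n=0}^{\infty}f_{n}(u)f_{n}(v)
=\frac{\cn u\,\cn v}{1-k^{2}\sn^{2}u\,\sn^{2}v}
=\frac{\cn(u-v)+\cn(u+v)}{2}\,.
\]
So $AA^{*}$ is diagonalized by cosines, and the eigenvalues of $H^{(p)}$ are
proportional to the Fourier coefficients of $\cn$. The numerators in the
addition theorems for $\cn$ and $\dn$ have four terms in all, one for each
matrix. The computation also corrects the value given in \cite{SS} for the
norm of one eigenvector, see Remark~\ref{rem:norm}.

The individual devices are old, and only their application to these matrices
is claimed here. Viewing a positive Hankel matrix as a Gram matrix of powers
is standard, see Widom \cite{Widom}. Stieltjes
\cite{Stieltjes89,Stieltjes94} and Rogers \cite{Rogers} derived continued
fractions for the Laplace transforms of $\cn$ and $\dn$ in two ways, from the
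addition theorems and by integrating $\sn^{l}\cn$ and $\sn^{l}\dn$ by parts;
see \cite[Sec.~3]{Valent} and \cite[Sec.~5.4]{VanAssche}. Our
Lemma~\ref{lem:coeff} is their integration by parts with a trigonometric
function in place of the exponential. A reduction of a matrix eigenvalue
problem to a kernel of the form $K_{1}(u+v)+K_{2}(u-v)$ occurs in the work of
Onsager and Kaufman on the Ising model, as described by Baxter
\cite[Sec.~2]{Baxter}.

Section~\ref{sec:prelim} lists the textbook formulas we use and defines the
polynomials. Two integrals are evaluated in Section~\ref{sec:aux}. The theorem
is stated and proved in Section~\ref{sec:main}.

\section{Preliminaries\label{sec:prelim}}

\subsection{Jacobian elliptic functions}

Fix $k\in(0,1)$. Let $K=K(k)$ be the complete elliptic integral of the first
kind, and let $q=\exp\big(-\pi K(\sqrt{1-k^{2}})/K\big)\in(0,1)$ be the nome.
The following facts can be found in \cite[Chp.~22]{dlmf}.

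On the real line the functions $\sn$, $\cn$, $\dn$ are smooth and take values
in $[-1,1]$. The first is odd and the other two are even. A shift by $2K$
changes the signs of $\sn$ and $\cn$ and preserves $\dn$. All three are
positive on $(0,K)$, where $\sn$ increases from $0$ to $1$. They satisfy
\begin{equation}
\begin{gathered}
\cn^{2}=1-\sn^{2},\qquad\dn^{2}=1-k^{2}\sn^{2},\\
\sn'=\cn\dn,\qquad\cn'=-\sn\dn,\qquad\dn'=-k^{2}\sn\cn,
\end{gathered}\label{eq:basic}
\end{equation}
and the addition theorems \cite[Eqs.~22.8.2-3]{dlmf}
\begin{equation}
\begin{aligned}
\cn(u\pm v)&=\frac{\cn u\,\cn v\mp\sn u\,\dn u\,\sn v\,\dn v}
{1-k^{2}\sn^{2}u\,\sn^{2}v}\,,\\
\dn(u\pm v)&=\frac{\dn u\,\dn v\mp k^{2}\sn u\,\cn u\,\sn v\,\cn v}
{1-k^{2}\sn^{2}u\,\sn^{2}v}\,.
\end{aligned}\label{eq:add}
\end{equation}
For real $u$ one has Jacobi's expansions \cite[Eqs.~22.11.2-3]{dlmf}
\begin{equation}
\begin{aligned}
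\cn u&=\frac{2\pi}{kK}\sum_{m=0}^{\infty}\frac{q^{m+1/2}}{1+q^{2m+1}}
\cos\frac{(2m+1)\pi u}{2K}\,,\\
\dn u&=\frac{\pi}{2K}+\frac{2\pi}{K}\sum_{m=1}^{\infty}
\frac{q^{m}}{1+q^{2m}}\cos\frac{m\pi u}{K}\,.
\end{aligned}\label{eq:fourier}
\end{equation}
Euler's integral for the hypergeometric function \cite[Eq.~15.6.1]{dlmf},
after the substitution $t=\sn^{2}u$, says that for $d>a>0$
\begin{equation}
\frac{\Gamma(a)}{\Gamma(d)}\,\HG{a,\ b}{d}{k^{2}}
=\frac{2}{\Gamma(d-a)}\int_{0}^{K}
\sn^{2a-1}u\,\cn^{2d-2a-1}u\,\dn^{1-2b}u\dd u.\label{eq:euler}
\end{equation}

\subsection{The Stieltjes-Carlitz polynomials}

As in \cite{SS}, the four families are denoted by $p_{n}$, $q_{n}$, $r_{n}$,
$s_{n}$ and labeled by $j=p,q,r,s$. We write $P_{n}$ for the family with label
$j$. Put $\epsilon=0$ for $j=p,r$ and $\epsilon=1$ for $j=q,s$. With the
abbreviation $l=2n+\epsilon$, let
\[
\alpha_{n}:=k(l+1)(l+2),\qquad
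\beta_{n}:=\begin{cases}
k^{2}l^{2}+(l+1)^{2}, & j=p,s,\\
l^{2}+k^{2}(l+1)^{2}, & j=q,r.
\end{cases}
\]
The polynomials are defined by $P_{-1}=0$, $P_{0}=1$ and
\begin{equation}
P_{n+1}(x)=(x-\beta_{n})P_{n}(x)-\alpha_{n-1}^{\,2}P_{n-1}(x),\quad n\geq0.
\label{eq:rec}
\end{equation}
Observe that $\alpha_{-1}=0$ and
$\alpha_{0}\alpha_{1}\cdots\alpha_{n-1}=k^{n}(2n+\epsilon)!$.

\section{Two auxiliary results\label{sec:aux}}

The four cases are handled together, and the label $j$ is suppressed. We
attach to each case functions $F$, $w$ and frequencies $\omega_{m}$ as
follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
j & \epsilon & F & w & \omega_{m} & \text{range of }m\\ \hline
p & 0 & \cn & \cn & (m+\frac12)\pi/K & m\geq0\\
q & 1 & \cn & \sn\dn & (m+\frac12)\pi/K & m\geq0\\
r & 0 & \dn & \dn & m\pi/K & m\geq0\\
s & 1 & k^{-2}\dn & \sn\cn & m\pi/K & m\geq1
\end{array}
\]
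Thus $w=F$ if $\epsilon=0$, and $w=-F'$ if $\epsilon=1$. For $n\geq0$, and for
$m$ in the indicated range, let
\[
f_{n}(u):=w(u)\,(k\sn^{2}u)^{n},\qquad
\tau_{m}(u):=\begin{cases}
\cos(\omega_{m}u), & \epsilon=0,\\
\sin(\omega_{m}u)/\omega_{m}, & \epsilon=1,
\end{cases}
\]
and
\[
\kappa_{m}:=\int_{0}^{K}F(u)\cos(\omega_{m}u)\dd u.
\]
In each case $(\tau_{m})$ is one of the standard sine or cosine orthogonal
bases of $L^{2}(0,K)$. From (\ref{eq:fourier}) we read off
\begin{equation}
\kappa_{m}^{(p)}=\kappa_{m}^{(q)}=\frac{\pi}{k}\,\frac{q^{m+1/2}}{1+q^{2m+1}}\,,
\qquad
\kappa_{m}^{(r)}=\frac{\pi q^{m}}{1+q^{2m}}\,,\qquad
\kappa_{m}^{(s)}=\frac{\pi}{k^{2}}\,\frac{q^{m}}{1+q^{2m}}\,.\label{eq:kappa}
\end{equation}
These sequences are positive and strictly decreasing, because
$q^{t}/(1+q^{2t})=1/(2\cosh(t\ln q))$.

We shall use two symmetries. The function $F$ is even, while $f_{n}$ and
$\tau_{m}$ have parity $(-1)^{\epsilon}$. A shift by $2K$ multiplies $F$,
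$f_{n}$ and $\tau_{m}$ by one and the same sign (minus for $j=p,q$, plus for
$j=r,s$), so a product of any two of them, or of their translates or
derivatives, is $2K$-periodic.

\begin{lemma}\label{lem:conv}
The kernel $G(u,v):=\sum_{n=0}^{\infty}f_{n}(u)f_{n}(v)$ satisfies
\[
\int_{0}^{K}G(u,v)\tau_{m}(v)\dd v=\kappa_{m}\tau_{m}(u).
\]
\end{lemma}

\begin{proof}
Summing the geometric series and using (\ref{eq:add}), we get
\[
G(u,v)=\frac{w(u)w(v)}{1-k^{2}\sn^{2}u\,\sn^{2}v}
=\frac{F(u-v)+(-1)^{\epsilon}F(u+v)}{2}\,.
\]
By parity and periodicity the integral therefore equals
\begin{align*}
\frac12\int_{-K}^{K}F(u-v)\tau_{m}(v)\dd v
&=\frac12\int_{-K}^{K}F(t)\tau_{m}(u-t)\dd t\\
&=\int_{0}^{K}F(t)\,\frac{\tau_{m}(u-t)+\tau_{m}(u+t)}{2}\dd t.
\end{align*}
The last fraction is $\tau_{m}(u)\cos(\omega_{m}t)$.
\end{proof}

\begin{lemma}\label{lem:coeff}
For all $n\geq0$,
\[
\int_{0}^{K}f_{n}(u)\tau_{m}(u)\dd u
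=\kappa_{m}\,\frac{(-1)^{n}P_{n}(\omega_{m}^{2})}{k^{n}(2n+\epsilon)!}\,.
\]
\end{lemma}

\begin{proof}
Call the integral $I_{n}$, and put $f_{-1}=0$, $I_{-1}=0$. By
(\ref{eq:basic}),
\begin{align*}
(\sn^{l}\cn)'&=l\sn^{l-1}\dn-(l+1)\sn^{l+1}\dn,\\
(\sn^{l}\dn)'&=l\sn^{l-1}\cn-k^{2}(l+1)\sn^{l+1}\cn.
\end{align*}
With $l=2n+\epsilon$ we have $f_{n}=k^{n}\sn^{l}\cn$ for $j=p,s$, and
$f_{n}=k^{n}\sn^{l}\dn$ for $j=q,r$. Applying one rule after the other gives
\[
f_{n}''=\alpha_{n-1}f_{n-1}-\beta_{n}f_{n}+\alpha_{n}f_{n+1}.
\]
Multiply by $\tau_{m}$ and integrate by parts twice. The boundary term
$f_{n}'\tau_{m}-f_{n}\tau_{m}'$ is odd and $2K$-periodic, so it vanishes at
$0$ and at $K$. Hence
\[
-\omega_{m}^{2}I_{n}=\alpha_{n-1}I_{n-1}-\beta_{n}I_{n}+\alpha_{n}I_{n+1},
\]
which says that the numbers $(-1)^{n}\alpha_{0}\cdots\alpha_{n-1}I_{n}$ obey
(\ref{eq:rec}) with $x=\omega_{m}^{2}$. They are thus equal to
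$I_{0}P_{n}(\omega_{m}^{2})$, and it remains to see that $I_{0}=\kappa_{m}$.
For $\epsilon=0$ this is the definition of $\kappa_{m}$. For $\epsilon=1$ the
function $F\tau_{m}$ is odd and $2K$-periodic, so
$I_{0}=-\int_{0}^{K}F'\tau_{m}\dd u=\int_{0}^{K}F\tau_{m}'\dd u=\kappa_{m}$.
\end{proof}

\section{The main theorem\label{sec:main}}

The Hankel matrices of \cite{SS} are $H_{m,n}^{(j)}:=h_{m+n}^{(j)}$,
$m,n\in\mathbb{N}_{0}$, where
\begin{align*}
h_{n}^{(p)}&:=\frac{k^{n}\Gamma(n+1/2)}{(n+1)!}\,\HG{n+1/2,\ 1/2}{n+2}{k^{2}},\\
h_{n}^{(q)}&:=\frac{k^{n}\Gamma(n+3/2)}{(n+1)!}\,\HG{n+3/2,\ -1/2}{n+2}{k^{2}},\\
h_{n}^{(r)}&:=\frac{k^{n}\Gamma(n+1/2)}{n!}\,\HG{n+1/2,\ -1/2}{n+1}{k^{2}},\\
h_{n}^{(s)}&:=\frac{k^{n}\Gamma(n+3/2)}{(n+2)!}\,\HG{n+3/2,\ 1/2}{n+3}{k^{2}}.
\end{align*}
By (\ref{eq:euler}), all four definitions take the form
\begin{equation}
h_{n}=c\int_{0}^{K}(k\sn^{2}u)^{n}\,w(u)^{2}\dd u,\qquad
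c:=\begin{cases}
4/\sqrt{\pi}, & j=p,s,\\
2/\sqrt{\pi}, & j=q,r.
\end{cases}\label{eq:moments}
\end{equation}

\begin{theorem}[\v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek]\label{thm:main}
For $j=p,q,r,s$, the matrix $H^{(j)}$ defines a positive operator of trace
class on $\ell^{2}(\mathbb{N}_{0})$. All its eigenvalues are simple, and their
complete list, in decreasing order, is
\begin{align*}
\nu_{m}^{(p)}&=\frac{4\sqrt{\pi}}{k}\,\frac{q^{m+1/2}}{1+q^{2m+1}}\,,\ m\geq0,
&\nu_{m}^{(q)}&=\frac{2\sqrt{\pi}}{k}\,\frac{q^{m+1/2}}{1+q^{2m+1}}\,,\ m\geq0,\\
\nu_{m}^{(r)}&=2\sqrt{\pi}\,\frac{q^{m}}{1+q^{2m}}\,,\ m\geq0,
&\nu_{m}^{(s)}&=\frac{4\sqrt{\pi}}{k^{2}}\,\frac{q^{m}}{1+q^{2m}}\,,\ m\geq1.
\end{align*}
Corresponding eigenvectors $\Psi_{m}^{(j)}$, which form an orthogonal basis,
have the entries
\begin{align*}
\big(\Psi_{m}^{(p)}\big)_{n}&=\frac{(-1)^{n}}{k^{n}(2n)!}\,
p_{n}\!\left(\frac{\pi^{2}(2m+1)^{2}}{4K^{2}}\right),\\
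\big(\Psi_{m}^{(q)}\big)_{n}&=\frac{(-1)^{n}}{k^{n}(2n+1)!}\,
q_{n}\!\left(\frac{\pi^{2}(2m+1)^{2}}{4K^{2}}\right),\\
\big(\Psi_{m}^{(r)}\big)_{n}&=\frac{(-1)^{n}}{k^{n}(2n)!}\,
r_{n}\!\left(\frac{\pi^{2}m^{2}}{K^{2}}\right),\\
\big(\Psi_{m}^{(s)}\big)_{n}&=\frac{(-1)^{n}}{k^{n}(2n+1)!}\,
s_{n}\!\left(\frac{\pi^{2}m^{2}}{K^{2}}\right),
\end{align*}
$n\in\mathbb{N}_{0}$. Their norms are given by
\begin{align*}
\|\Psi_{m}^{(p)}\|^{2}&=\frac{kK}{2\pi}\,\frac{1+q^{2m+1}}{q^{m+1/2}}\,,
&\|\Psi_{m}^{(q)}\|^{2}&=\frac{2kK^{3}}{\pi^{3}}\,
\frac{1+q^{2m+1}}{(2m+1)^{2}q^{m+1/2}}\,,\\
\|\Psi_{m}^{(r)}\|^{2}&=(1+\delta_{m,0})\,\frac{K}{2\pi}\,\frac{1+q^{2m}}{q^{m}}\,,
&\|\Psi_{m}^{(s)}\|^{2}&=\frac{k^{2}K^{3}}{2\pi^{3}}\,
\frac{1+q^{2m}}{m^{2}q^{m}}\,.
\end{align*}
\end{theorem}

\begin{proof}
Define
\[
A:\ell^{2}(\mathbb{N}_{0})\to L^{2}(0,K),\qquad
Ax:=\sum_{n=0}^{\infty}x_{n}f_{n}.
\]
Since $|f_{n}|\leq k^{n}$, this series and the series for $G$ converge
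uniformly, $A$ is a Hilbert-Schmidt operator, and $AA^{*}$ is the integral
operator with kernel $G$. Moreover, $A$ is injective: if $Ax=0$, then the
power series $\sum_{n}x_{n}z^{n}$ vanishes for $0<z<k$, and so $x=0$. Equation
(\ref{eq:moments}) means that $H=cA^{*}A$. In particular, $H$ is positive and
of trace class.

Lemma~\ref{lem:coeff} states that $A^{*}\tau_{m}=\kappa_{m}\Psi_{m}$, so
$\Psi_{m}\in\ell^{2}(\mathbb{N}_{0})$. Lemma~\ref{lem:conv} states that
$AA^{*}\tau_{m}=\kappa_{m}\tau_{m}$, that is, $A\Psi_{m}=\tau_{m}$. Therefore
\begin{equation}
H\Psi_{m}=c\kappa_{m}\Psi_{m},\qquad
\langle\Psi_{m},\Psi_{m'}\rangle
=\frac{\langle A^{*}\tau_{m},\Psi_{m'}\rangle}{\kappa_{m}}
=\frac{\langle\tau_{m},\tau_{m'}\rangle}{\kappa_{m}}\,.\label{eq:result}
\end{equation}
If $x$ is orthogonal to every $\Psi_{m}$, then $Ax$ is orthogonal to every
$\tau_{m}$, whence $Ax=0$ and $x=0$. Thus $(\Psi_{m})$ is an orthogonal basis
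of eigenvectors. The numbers $\nu_{m}=c\kappa_{m}$ consequently exhaust the
eigenvalues, and these are simple because $\kappa_{m}$ strictly decreases.

The stated values follow on inserting (\ref{eq:kappa}) into
(\ref{eq:result}). Here $\|\tau_{m}\|^{2}=K/2$ for $\epsilon=0$ and
$\|\tau_{m}\|^{2}=K/(2\omega_{m}^{2})$ for $\epsilon=1$, with the single
exception $j=r$, $m=0$, where $\tau_{0}=1$ and $\|\tau_{0}\|^{2}=K$.
\end{proof}

\begin{remark}\label{rem:norm}
The factor $1+\delta_{m,0}$ is missing in the arXiv version of \cite{SS},
where the orthogonality measure of the $r_{n}$ is quoted with mass $\pi/K$ at
the origin instead of $\pi/(2K)$. The corrected value can be checked directly.
Recurrence (\ref{eq:rec}) gives $r_{n}(0)=(-k^{2})^{n}((2n-1)!!)^{2}$, and so
\[
\|\Psi_{0}^{(r)}\|^{2}
=\sum_{n=0}^{\infty}\left(\frac{(2n-1)!!}{(2n)!!}\right)^{\!2}k^{2n}
=\frac{2K}{\pi}\,.
\]
All the other formulas in Theorem~\ref{thm:main} agree with those of
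\cite{SS}.
\end{remark}

\begin{remark}
Two of the inputs to the original proof reappear here as consequences. The
equation $A\Psi_{m}=\tau_{m}$ is Carlitz's generating function for the $P_{n}$
at $x=\omega_{m}^{2}$. Parseval's identity in the basis $(\Psi_{m})$, applied
to two canonical basis vectors, is the orthogonality relation
\[
\sum_{m}\frac{\kappa_{m}}{\|\tau_{m}\|^{2}}\,
P_{n}(\omega_{m}^{2})P_{n'}(\omega_{m}^{2})
=k^{2n}\big((2n+\epsilon)!\big)^{2}\delta_{n,n'}.
\]
\end{remark}

\end{document}
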